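# Critical Dynamics of a Qubit Coupled to a Lipkin-Meshkov-Glick Bath of Arbitrary Anisotropy and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ dynamics of a central qubit coupled to a Lipkin-Meshkov-Glick (LMG) bath of $N$ spins, for every anisotropy $0\le\gamma\le1$ and every temperature $T$. In the ordered phase the purity is found in closed form for both usual scalings of the coupling. Near the critical line we prove that the qubit follows universal scaling functions in a window of width $w=\max\{[(1-\gamma)/N^2]^{1/3},(T/N)^{1/2}\}$, provided $Nw\to\infty$. These functions include the quantum-to-thermal and the isotropic-to-Ising crossovers. The purity of the single qubit resolves the transition on the scale $w$, and no measurement on the whole equilibrium bath resolves it on a smaller scale.

## I. INTRODUCTION

The decoherence of a probe qubit can reveal a phase transition in its environment [1]. Quan, Wang and Sun [2] demonstrated this for a qubit that exchanges excitations with an LMG bath [3]. They obtained the purity exactly for an isotropic bath in its ground state, where the dynamics splits into $2\times2$ blocks. Anisotropy destroys this block structure, and a nonzero temperature populates all sectors of total spin. It is therefore natural to ask what remains of the signature, and how sharply it locates the transition.

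Several parts of this question have been studied. Walters, Clark and Jaksch [4] treated finite anisotropic baths in the ground state numerically. Thermal long-range baths were considered with pure dephasing [5] or with a conserved magnetization [6]. Carollo [7] and Fantechi and Merkli [8] derived effective limiting models rigorously, starting from uncorrelated bath states. Such states do not have critical fluctuations. Vicari [9] developed a finite-size scaling framework for probe decoherence, and Das et al. [10] recently examined the thermal robustness of a probe of a spin chain.

For the bath itself, the exponents at $T=0$ and the effective quartic oscillator are known from asymptotic expansions [11]. The quartic fluctuation law of the classical Curie-Weiss model is due to Ellis and Newman [12]. The use of a qubit to read the distribution of a many-body observable appears in Ref. [13]. Critical sensitivity, including that of small readouts, is studied in Ref. [14].

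Here we keep the coupling of Ref. [2] and remove both of its restrictions. To our knowledge, three results are new: the closed form for the ordered phase at all $\gamma$ and $T$ (Theorem 2), the scaling limit of the qubit across the critical window with its crossovers (Theorem 3), and the optimality of its resolution (Theorem 4). Theorem 1 and the normal-phase part of Theorem 2 extend known types of limits [2,7] to the correlated Gibbs state.

Section II describes the bath, and Sec. III gives a dynamical estimate. The results on the purity are in Sec. IV. In Sec. V we derive the equivalent spin-boson models in the two phases. Section VI is a summary, and the appendices contain the remaining proofs.

## II. THE LMG BATH AT FINITE TEMPERATURE

The bath Hamiltonian is

$$H_B=-\frac{\lambda}{N}\sum_{i<j}(\sigma_i^x\sigma_j^x+\gamma\sigma_i^y\sigma_j^y)-\sum_i\sigma_i^z,\qquad \lambda>0,\quad 0\le\gamma\le1. \tag{1}$$

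Put $\epsilon=1-\gamma$, $S=N/2\lambda$, $J_\alpha=\frac12\sum_i\sigma_i^\alpha$ and $m_\alpha=2J_\alpha/N$. Up to additive constants,

$$H_B=-\frac{J_x^2+\gamma J_y^2}{S}-2J_z=\frac{A-\mathbf J^2}{S},\qquad A=(J_z-S)^2+\epsilon J_y^2. \tag{2}$$

The sector of total spin $j=N/2-k$ has multiplicity $\mathcal N_j=\binom Nk\frac{2j+1}{N-k+1}$.

The bath is in its Gibbs state $\rho_B$ at temperature $T=1/\beta$. At $T=0$ this means the uniform mixture of ground states. In the $\sigma^z$ basis, $H_B$ has nonpositive off-diagonal elements. It is irreducible at fixed parity for $\gamma<1$, and at fixed $J_z$ for $\gamma=1$. By the Perron-Frobenius theorem the ground states are permutation symmetric, so $j=N/2$ at $T=0$.

Define $\mu\in(0,1]$ and $m\ge0$ by

$$\mu=\tanh[\beta\max(1,\lambda\mu)],\qquad m^2=(\mu^2-\lambda^{-2})_+, \tag{3}$$

where $x_+=\max(x,0)$ and $\mu=1$ at $T=0$. Then $m>0$ exactly when $\lambda>\lambda_c=\coth\beta$, the known phase boundary [15]. We call $\lambda<\lambda_c$ the normal phase and $\lambda>\lambda_c$ the ordered phase. Reference [2] calls them "symmetry broken" and "symmetric", respectively.

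**Lemma 1.** For fixed $\lambda,\gamma,T$, we have $2j/N\to\mu$ in probability. In mean square, $m_z\to\min(\mu,1/\lambda)$, $\epsilon m_y\to0$ and $m_x^2+m_y^2\to m^2$.

*Proof.* In sector $j$,

$$A\ge(S-j)_+^2+[J_z-\min(j,S)]^2+\epsilon J_y^2 .$$

A spin coherent state in the $xz$ plane shows that $\min A\le(S-j)_+^2+O(N)$. For $T>0$ the sector weight is therefore $\exp[N\Phi(2j/N)+O(\ln N)]$, where

$$\Phi'(u)=\beta\max(1,\lambda u)-\operatorname{artanh}u .$$

The unique maximum of $\Phi$ is at $\mu$. Within a sector, the mean energy exceeds the lowest one by at most $T\ln(N+1)$. The last two terms in the lower bound on $A$ thus have mean $O(N\ln N)$. The last claim follows from $J_x^2+J_y^2=j(j+1)-J_z^2$. ∎

We shall use the Holstein-Primakoff variables [16]

$$n=j-J_z=d^\dagger d,\qquad x=\frac{d+d^\dagger}{\sqrt2},\qquad p=\frac{d-d^\dagger}{i\sqrt2}.$$

With $a_j=j-S$, one has $A=(n-a_j)^2+\epsilon J_y^2$. When convenient, we extend a sector to the full Fock space by setting $J_\pm=0$ on $n>2j$. Then $\langle n-1|J_+|n\rangle=\sqrt{n(2j+1-n)_+}$, and comparison with $\sqrt{2jn}$ gives

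$$\|(J_x-\sqrt j\,x)\psi\|,\ \|(J_y-\sqrt j\,p)\psi\|\le\min\big\{\|(n+1)\psi\|,\ j^{-1/2}\|(n+1)^{3/2}\psi\|\big\}. \tag{4}$$

Below, $C$ and $c$ denote positive constants independent of $N$.

## III. DYNAMICS OF THE CENTRAL QUBIT

The total Hamiltonian is

$$H=H_B+H_0,\qquad H_0=V-\sigma^z,\qquad V=2\lambda'(J_x\sigma^x+J_y\sigma^y). \tag{5}$$

Case I is $\lambda'=g/N$ and Case II is $\lambda'=g/\sqrt N$, with $g>0$ fixed. Reference [2] takes $g=\lambda$.

The qubit starts in a state $\chi$ uncorrelated with the bath. Its Bloch vector is $\mathbf r(t)$, and its purity is $P=(1+|\mathbf r|^2)/2$. We write $|+\rangle=(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$. By linearity it suffices to treat pure $\chi$.

Let $\rho$ be $\rho_B$ or its normalized restriction to a sector. Represent the initial state by $\Psi=\chi\otimes\rho^{1/2}$, with the Hilbert-Schmidt norm.

**Lemma 2.** The Bloch vectors generated by $H$ and by $H_0$ differ at time $t$ by at most $t^2\sup_{u\le t}\|[H_B,V]e^{-iH_0u}\Psi\|$.

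*Proof.* Since $\rho$ commutes with $H_B$, the vector $\Psi_0(t)=e^{-iH_0t}e^{-iH_Bt}\Psi$ gives the same qubit state as $e^{-iH_0t}\Psi$. Moreover,

$$\|(i\partial_t-H)\Psi_0(t)\|=\|[H_B,e^{-iH_0t}]\Psi\|\le\int_0^t\|[H_B,V]e^{-iH_0u}\Psi\|\,du .$$

Integrate once more, and note that two Bloch vectors differ by at most twice the distance between the state vectors. ∎

The commutators that enter are

$$[H_B,J_x]=i\{J_y,\gamma\lambda m_z-1\},\qquad [H_B,J_y]=-i\{J_x,\lambda m_z-1\}. \tag{6}$$

## IV. PURITY AS A WITNESS OF THE TRANSITION

In Theorems 1 and 2 the parameters $\lambda,\gamma,T$ are fixed, and convergence is uniform on bounded time intervals.

### A. Coupling of order $1/N$ (Case I)

**Theorem 1.** The Bloch vector converges to the average over $\varphi$ of its evolution under $gm(\sigma^x\cos\varphi+\sigma^y\sin\varphi)-\sigma^z$. The angle $\varphi$ is uniform on the circle for $\gamma=1$, and uniform on $\{0,\pi\}$ for $\gamma<1$. For $\chi=|+\rangle$, with $\Omega^2=1+g^2m^2$ and $f=g^2m^2/\Omega^2$,

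$$P\to\begin{cases}\frac12+\frac12\,(1-f\sin^2\Omega t)^2,&\gamma=1,\\[2pt] 1-2f(1-f)\sin^4\Omega t,&\gamma<1.\end{cases} \tag{7}$$

*Proof.* Here $V=g(m_x\sigma^x+m_y\sigma^y)$. The $m_\alpha$ are bounded and commute up to $O(1/N)$. By Eq. (6) and Lemma 1, $\|[H_B,m_{x,y}]\Psi\|\to0$. The operators $[H_B,m_{x,y}]$ commute with $H_0$ up to $O(1/N)$, so Lemma 2 allows us to drop $H_B$.

The power series of $e^{-iH_0t}$ converges uniformly in $N$. By Lemma 1 and the symmetry of $\rho_B$ (parity, or all rotations about $z$), each monomial in $m_x,m_y$ has the same limiting mean as its classical value at $(m\cos\varphi,m\sin\varphi)$. This proves the first claim.

For $\chi=|+\rangle$, the averaged rotation gives

$$r_x=\cos2\Omega t+2f\,\overline{\cos^2\varphi}\,\sin^2\Omega t,\qquad r_y=-\frac{\sin2\Omega t}{\Omega},\qquad r_z=0 .$$

Equation (7) follows. ∎

The purity thus tends to one for $\lambda\le\lambda_c$ and oscillates for $\lambda>\lambda_c$, at every temperature. For $\gamma=1$, $T=0$ and $g=\lambda$, Eq. (7) is the result of Ref. [2].

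### B. Coupling of order $1/\sqrt N$ (Case II)

**Theorem 2.** (a) For $\lambda<\lambda_c$, the Bloch vector converges to that of the anisotropic Rabi model

$$H_R=(1-\lambda\mu)x^2+(1-\gamma\lambda\mu)p^2+g\sqrt{2\mu}\,(x\sigma^x+p\sigma^y)-\sigma^z. \tag{8}$$

The oscillator starts in the Gibbs state of the first two terms.

(b) For $\lambda>\lambda_c$,

$$\mathbf r(t)=o(1)+\begin{cases}\operatorname{diag}(1,D,D)\,\mathbf r(0),&\gamma<1,\\[2pt] \operatorname{diag}\big(\frac{1+D}2,\frac{1+D}2,D\big)\,\mathbf r(0),&\gamma=1,\end{cases} \tag{9}$$

where $D=e^{-\Gamma(t)}\cos(2gm\sqrt N\,t)$ and

$$\Gamma(t)=\frac{2g^2}{m^2}\left[\mu^2v\,t^2+\frac{2\coth(\beta\omega/2)}{\lambda^3\omega}\sin^2\frac{\omega t}{2}\right]. \tag{10}$$

Here $\omega=2\lambda m\sqrt\epsilon$ and $v=[(1-\mu^2)^{-1}-\beta\lambda]^{-1}$, with $v=0$ at $T=0$. For $\gamma=1$, the second term in the bracket is replaced by $Tt^2/\lambda^3$.

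The proof is given in Sec. V.

For $\gamma=1$, $T=0$, $g=\lambda$ and $\chi=|+\rangle$, we recover the formula $P\simeq\frac12+\frac12\cos^4[\sqrt{N(\lambda^2-1)}\,t]$ of Ref. [2]. This signature disappears for any fixed anisotropy, because Eq. (9) then leaves $|+\rangle$ pure.

The state $|{\uparrow}\rangle$ is a robust witness, with $P=(1+D^2)/2+o(1)$ for every $\gamma$. At $T=0$ and $\gamma<1$, the envelope of its oscillations revives completely at multiples of $2\pi/\omega$. At $T>0$ the revivals are damped by a Gaussian.

### C. The critical window

We remain in Case II and let $\lambda$, $\gamma$ and $T$ depend on $N$, with $T$ bounded. We assume

$$w=\max\big\{(\epsilon/N^2)^{1/3},\,(T/N)^{1/2}\big\},\qquad Nw\to\infty,\qquad \lambda-\lambda_c(T)=O(w). \tag{11}$$

The condition $Nw\to\infty$ excludes only the corner $\epsilon,T=O(1/N)$, which shrinks to the point solved in Ref. [2]. Define

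$$\Lambda=(\epsilon S)^{1/3},\qquad L=(ST)^{1/2},\qquad a=\frac N2\Big(\frac1{\lambda_c}-\frac1\lambda\Big).$$

Then $S\asymp N$, $\max(\Lambda,L)\asymp Nw$ and $a=O(Nw)$. Every sequence satisfying Eq. (11) has a subsequence of one of two kinds. For each kind we define a scale $\ell$ and a random vector $\mathbf q=(q_1,q_2,0)$.

*Quantum regime (Q).* Here $L^2/\Lambda^2\to\theta<\infty$ and $a/\Lambda\to s$. Put $\ell=\Lambda$ and $q_2=0$. The law of $q_1$ is the position distribution in the Gibbs state, at temperature $\theta$, of

$$K_s=-\partial_q^2+(q^2/2-s)^2. \tag{12}$$

*Classical regime (C).* Here $\Lambda/L\to0$, $a/L\to s$, $\Lambda^3/L\to b\in[0,\infty]$ and $2\beta/\sinh2\beta\to\eta\in[0,1)$. Put $\ell=L$. The density of $(q_1,q_2)$ is proportional to

$$\exp\Big[-\frac{1-\eta}{4}|\mathbf q|^4+s|\mathbf q|^2-b\,q_2^2\Big]. \tag{13}$$

The value $b=\infty$ means that $q_2=0$ and the last term is omitted.

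**Theorem 3.** In both regimes, uniformly for bounded $\tau=gt\sqrt{8\ell/\lambda}$,

$$\mathbf r(t)=\mathbb E[\mathcal R(\tau\mathbf q)]\,\mathbf r(0)+o(1), \tag{14}$$

where $\mathcal R(\tau\mathbf q)$ is the rotation by the angle $\tau|\mathbf q|$ about $\mathbf q$. In particular, for $\chi=|{\uparrow}\rangle$,

$$P\to\tfrac12+\tfrac12\big(\mathbb E\cos\tau|\mathbf q|\big)^2. \tag{15}$$

The proof is given in Appendix B.

For fixed $\gamma<1$ and $T=0$, one has $s=\lim(\lambda-1)(N^2/4\epsilon)^{1/3}$, and the purity decays on the time scale $N^{-1/6}$. For fixed $T>0$, the window has width $N^{-1/2}$ and the time scale is $N^{-1/4}$. The parameter $\theta$ describes the crossover at $T\sim\epsilon^{2/3}N^{-1/3}$. The parameter $b$ describes the crossover from isotropic to Ising behavior at $\epsilon\sim(T/N)^{1/2}$.

### D. Optimal resolution

**Theorem 4.** Let $\lambda_1$ and $\lambda_2$ both satisfy Eq. (11), with the same $\gamma$ and $T$.

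(a) If $|\lambda_1-\lambda_2|/w\to0$, then $\|\rho_B(\lambda_1)-\rho_B(\lambda_2)\|_1\to0$. No measurement on the $N$ bath spins then distinguishes the two states with probability better than $\frac12+o(1)$.

(b) If $\liminf|\lambda_1-\lambda_2|/w>0$, then for $\chi=|{\uparrow}\rangle$ in Case II,

$$\liminf_{N\to\infty}\ \max_{0\le t\le(Nw)^{-1/2}}|P_{\lambda_1}(t)-P_{\lambda_2}(t)|>0 .$$

*Proof.* It suffices to consider subsequences of kind (Q) or (C). Since $\lambda_1/\lambda_2\to1$, the two baths share all limiting parameters except possibly $s$. In (a) we have $s_1=s_2$, and in (b) we have $s_1\ne s_2$.

(a) In regime (Q), Appendix B shows that both states concentrate on $j=N/2$. After the dilations $q=x/\sqrt{\Lambda_i}$, they converge in trace norm to the same state. Dilations are strongly continuous and $\Lambda_1/\Lambda_2\to1$, so the claim follows.

In regime (C), let $\rho_i$ and $H_i$ denote the two bath states and Hamiltonians. The sum of the two relative entropies equals $\beta\operatorname{Tr}[(\rho_1-\rho_2)(H_2-H_1)]$. We have $0\le J_x^2+\gamma J_y^2\le j(2n+1)$, and $\langle n\rangle=O(L)$ by Eq. (B6). By Eq. (2), the sum is at most

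$$C\beta L\,|\lambda_1-\lambda_2|\le C'|\lambda_1-\lambda_2|/w\to0 .$$

Pinsker's inequality gives the claim.

(b) The moment $\mathbb E|\mathbf q|^2$ is strictly increasing in $s$. In regime (C), its derivative is the variance of $|\mathbf q|^2$. In regime (Q), its derivative is the static susceptibility of $q^2$ in the Gibbs or ground state of $K_s$. This is positive because $q^2$ does not act as a scalar on that state.

Equation (15) has the expansion $1-\frac12\tau^2\,\mathbb E|\mathbf q|^2+o(\tau^2)$. The two limiting purities therefore differ for all small $\tau>0$. Such $\tau$ lie in the allowed time range, because $\ell\asymp Nw$. ∎

## V. EQUIVALENCE TO SPIN-BOSON MODELS

We now prove Theorem 2. By Lemma 1 it suffices to treat an arbitrary sequence of sectors with $2j/N\to\mu$, and then to average over $j$. The convergence of Gibbs states that we need is Lemma 3 of Appendix A.

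### A. Normal phase

Here $j/S\to\lambda\mu<1$. The operator

$$K_N=(n^2-2a_jn+\epsilon J_y^2)/S$$

equals $H_B$ up to a constant and satisfies $K_N\ge cn$. On finite combinations of Fock states it converges to $2(1-\lambda\mu)n+\epsilon\lambda\mu p^2$. Lemma 3, with $B=n$, gives trace-norm convergence of the Gibbs state.

On the same vectors, $H$ converges to $H_R$ up to a constant. They are analytic vectors of $H_R$, which is at most quadratic in $d,d^\dagger$, and hence they form a core. The Trotter-Kato theorem gives strong convergence of the propagators, uniformly on bounded time intervals. This proves part (a).

For $\gamma=1$ and $T=0$, Eq. (8) is the anti Jaynes-Cummings model of Ref. [2].

### B. Ordered phase

Let $M$ be the eigenvalue of $J_z$. Put $y_M=(M-S)/\sqrt N$ and $c_M=\sqrt{j(j+1)-M(M+1)}$. The coupling $V$ connects $|M,{\uparrow}\rangle$ with $|M+1,{\downarrow}\rangle$, with amplitude

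$$\zeta_M=\frac{2gc_M}{\sqrt N}=\zeta-\kappa y_M+o(1)(1+y_M^2), \tag{16}$$

where $\zeta=2g\sqrt{(j^2-S^2)/N}$ and $\kappa=2g/(\lambda m)$.

*Anisotropic bath.* The operator $A$ preserves each of the two parity classes $e,\bar e$ of $M$. For a Schwartz function $\phi$, let $\phi_e$ be the vector with components $(2/\sqrt N)^{1/2}\phi(y_M)$ for $M\in e$. We have

$$2i(J_y\psi)_M=c_{M-1}\psi_{M-1}-c_M\psi_{M+1}, \tag{17}$$

and $c_M/N\to m/2$ for bounded $y_M$. Taylor expansion therefore gives $(A/S)\phi_e=(K\phi)_e+o(1)$, where

$$K=2\lambda y^2-\tfrac12\lambda\epsilon m^2\partial_y^2 .$$

The error is uniform on bounded sets of Schwartz functions. The oscillator $K$ has frequency $\omega$. Appendix A shows that the Gibbs state of each parity class converges to that of $K$. It thus suffices to evolve $\phi_e\otimes\chi$ for an eigenfunction $\phi$ of $K$.

Let $I_e$ map $\phi\otimes|{\uparrow}\rangle$ to $\phi_e\otimes|{\uparrow}\rangle$. Let it map $\phi\otimes|{\downarrow}\rangle$ to the same list of components, placed on the states $|M+1,{\downarrow}\rangle$. In these variables $V$ acts as $\zeta_M\sigma^x$.

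The eigenvectors $\chi_\pm$ of $\zeta\sigma^x-\sigma^z$ differ from those of $\sigma^x$ by $O(N^{-1/2})$, and the eigenvalues are $\pm\zeta+O(N^{-1/2})$. Dropping the constant $-j(j+1)/S$, we obtain

$$H\,I_e(\phi\otimes\chi_\pm)=I_e\big([K\pm(\zeta-\kappa y)]\phi\otimes\chi_\pm\big)+o(1). \tag{18}$$

This is the independent boson model. Its propagators $U_\pm=e^{-it[K\pm(\zeta-\kappa y)]}$ keep $\phi$ in a bounded set of Schwartz functions for bounded $t$. Duhamel's formula therefore applies to Eq. (18).

Write $\phi_e\otimes|{\uparrow}\rangle=I_e(\phi\otimes|{\uparrow}\rangle)$ and $\phi_e\otimes|{\downarrow}\rangle=I_{\bar e}(\phi\otimes|{\downarrow}\rangle)+o(1)$. Then

$$e^{-iHt}\phi_e\otimes\chi=\Big(\frac{U_++U_-}{2}\phi\Big)_e\otimes\chi+\Big(\frac{U_+-U_-}{2}\phi\Big)_{\bar e}\otimes\sigma^x\chi+o(1).$$

The two bath vectors have opposite parity and are orthogonal. The Bloch map is therefore $\operatorname{diag}(1,D_j,D_j)$, with $D_j=\operatorname{Re}\langle U_-^\dagger U_+\rangle$.

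In the interaction picture of $K$,

$$U_-^\dagger U_+=e^{-2i\zeta t}\exp\Big[2i\kappa\int_0^ty(t')\,dt'\Big].$$

The integral is Gaussian with variance $4\langle y^2\rangle\omega^{-2}\sin^2(\omega t/2)$, and $\langle y^2\rangle=\omega\coth(\beta\omega/2)/8\lambda$. Hence

$$D_j=\cos(2\zeta t)\exp\Big[-\frac{4g^2\coth(\beta\omega/2)}{\lambda^3m^2\omega}\sin^2\frac{\omega t}2\Big]. \tag{19}$$

*Isotropic bath.* The state is a mixture of the $|M\rangle$, in which $y_M$ is asymptotically Gaussian with variance $T/4\lambda$. Each $2\times2$ block has detuning $O(1)$ and coupling $\zeta_M\asymp\sqrt N$. Its propagator is $e^{-iE_Mt}e^{-i\zeta_M\sigma^xt}+o(1)$, where $E_M$ is the mean of the two diagonal entries.

For bounded $y_M$, both $E_M-E_{M-1}$ and $\zeta_M-\zeta_{M-1}$ tend to zero. Thus $r_z$ is multiplied by $\cos2\zeta_Mt$, and $r_x,r_y$ are multiplied by $\cos^2\zeta_Mt$. Averaging with Eq. (16) gives the second line of Eq. (9), with

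$$D_j=\cos(2\zeta t)\,e^{-2g^2Tt^2/(\lambda^3m^2)} .$$

*Average over sectors.* At $T=0$ only $j=N/2$ occurs. For $T>0$, the trace $\operatorname{Tr}_je^{-\beta A/S}$ has the same positive limit along all sequences with $2j/N\to\mu$, by Lemma 3. For $\gamma=1$ the same holds after division by $\sqrt N$.

By Stirling's formula, the weight of these sectors is proportional to $(1+o(1))e^{N\Phi(2j/N)}$. Also $\Phi''(\mu)=-1/v<0$, because $\beta\lambda=\operatorname{artanh}(\mu)/\mu<(1-\mu^2)^{-1}$. Hence $\sqrt N(2j/N-\mu)$ is asymptotically a centered Gaussian with variance $v$. Finally,

$$\zeta=gm\sqrt N+\frac{g\mu}{m}\sqrt N\,(2j/N-\mu)+o(1).$$

Averaging $\cos2\zeta t$ produces the first term of Eq. (10). This proves part (b). ∎

## VI. SUMMARY

We have found the limiting dynamics of a central qubit coupled to an LMG bath for all anisotropies and temperatures. With coupling of order $1/\sqrt N$, the system is equivalent to an anisotropic Rabi model in the normal phase. In the ordered phase it reduces to an independent boson model, which gives the purity in closed form. In the critical window the qubit rotates in a static, non-Gaussian random field, and its purity locates the transition as sharply, up to a constant factor, as any measurement on the bath.

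The results are limit theorems on the stated time scales, and we have not given convergence rates. The optimality statement concerns measurements on the equilibrium state. It does not cover protocols that drive the bath for long times.

## APPENDIX A: CONVERGENCE OF GIBBS STATES

The following is a standard type of compactness argument, in the form that we need.

**Lemma 3.** Let $K\ge0$ be self-adjoint with a simple ground state. Let $K_N\ge0$ be self-adjoint on closed subspaces of the same Hilbert space. Assume the following.

(i) For each $\phi$ in an operator core of $K$, there are $\phi_N\to\phi$ such that, for all $\psi$ in the form domain of $K_N$,

$$|\langle\psi,K_N\phi_N\rangle-\langle\psi,K\phi\rangle|\le o(1)\,\langle\psi,(K_N+1)\psi\rangle^{1/2}.$$

(ii) On that domain $B\le C(K_N+1)$, where $B\ge0$ is fixed and $\operatorname{Tr}e^{-yB}<\infty$ for all $y>0$.

If $\theta_N\to\theta\in[0,\infty)$, then the Gibbs states of $K_N$ at temperature $\theta_N$ converge in trace norm to that of $K$ at temperature $\theta$. Their mean energies are bounded. For $\theta>0$ the partition functions also converge.

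*Proof.* Let $R_N=(K_N+1)^{-1}$, extended by zero. Taking $\psi=R_N(K+1)\phi-\phi_N$ in (i) shows that this vector tends to zero. Hence $R_N\to(K+1)^{-1}$ strongly.

By (ii), $(B+1)^{1/2}R_N$ is uniformly bounded. Since $(B+1)^{-1/2}$ is compact, the convergence holds in norm. The eigenvalues and the spectral projections of isolated eigenvalue clusters therefore converge. By the min-max principle, $E_i(K_N)\ge E_i(B)/C-1$, which makes the thermal sums converge uniformly in $N$. For $\theta=0$ we also use the gap above the ground state of $K$. ∎

To apply the lemma in Sec. V B, identify a parity class with the step functions on cells of length $2/\sqrt N$, and take $K_N=A/S$. Condition (i) was checked there. For (ii), we claim that

$$\sum_My_M^2|\psi_M|^2+N\sum_M|\psi_{M+1}-\psi_{M-1}|^2\le C\langle\psi,(K_N+1)\psi\rangle .$$

The first sum is controlled by $(J_z-S)^2/S$. For $|M-S|\le\delta N$ with $\delta$ small, we have $c_M\ge cN$ and $|c_M-c_{M-1}|\le C$. Equation (17) then controls the second sum on this range. On the remaining range $y_M^2\ge\delta^2N$, so the first sum controls the second.

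It follows that $\|\psi(\cdot+z)-\psi\|^2\le C|z|\langle\psi,(K_N+1)\psi\rangle$ for $|z|\le1$. Integration against $|z|^{-3/2}dz$ gives (ii) with $B=y^2+|i\partial_y|^{1/2}$. The trace $\operatorname{Tr}e^{-yB}$ is finite by the Golden-Thompson inequality.

## APPENDIX B: DYNAMICS IN THE CRITICAL WINDOW

In terms of $k=N/2-j$, Eq. (2) reads

$$H_B=(2+1/S)\,k+(A-a_j^2)/S+\text{const}. \tag{B1}$$

In sectors with $j/S\to1$ we use the Fock-space extension. The added levels have $A=(n-a_j)^2>S^2$. Their Gibbs weight vanishes in regime (Q) by the energy bound of Lemma 3. In regime (C) their Boltzmann factors sum to $O(e^{-cN})$, which is negligible by Eq. (B4).

### 1. Reduction to a classical field

Let $|x_0,p_0\rangle$ be Gaussian wave packets with widths $\Delta x$ and $\Delta p$. The map $(W\psi)(x_0,p_0)=\langle x_0,p_0|\psi\rangle$ is an isometry into $L^2(dx_0dp_0/2\pi)$. The orthogonality relation for phase-space translates gives

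$$\|x_0W-Wx\|=\Delta x,\qquad\|p_0W-Wp\|=\Delta p. \tag{B2}$$

**Lemma 4.** Consider sectors with $j/S\to1$ and $\langle n^2\rangle=O(\ell^2)$. Suppose that $\Delta x,\Delta p=o(\sqrt\ell)$, and that $(x_0,p_0)/\sqrt\ell$ converges in law to $(q_1,q_2)$ under the Husimi distribution. Then Eq. (14) holds in these sectors, with this limit as $\mathbf q$.

*Proof.* We have $t=O(\ell^{-1/2})$. Since $H_0$ conserves $n-\sigma^z/2$, the bound on $\langle n^2\rangle$ persists along its evolution. Equation (6) gives $\|[H_B,V]\psi\|\le C\|(n+1)^{1/2}\psi\|$. By Lemma 2, dropping $H_B$ costs $O(\ell^{-1/2})$.

Put $V_0=2g\sqrt{j/N}\,(x_0\sigma^x+p_0\sigma^y)$. Equations (4) and (B2), together with $\ell=o(N)$, give

$$\|(V_0W-WH_0)e^{-iH_0u}\Psi\|\le C\big(1+\Delta x+\Delta p+\ell/\sqrt N\big)=o(\sqrt\ell).$$

By Duhamel's formula, $We^{-iH_0t}\Psi=e^{-iV_0t}W\Psi+o(1)$. The right side describes a mixture of rotations with rotation vector $(1+o(1))\,\tau\,(x_0,p_0,0)/\sqrt\ell$. ∎

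### 2. Quantum regime

Take $j=N/2$. Since $T=O(N^{-1/3})$, we have $a_j=a+o(1)$ and $j/S\to1$. Put $q=x/\sqrt\Lambda$ and $K_N=A/\Lambda^2$, so that the sector is in the Gibbs state of $K_N$ at temperature $L^2/\Lambda^2$. Then

$$\frac{n-a_j}{\Lambda}=\frac{q^2}2-\frac{\partial_q^2}{2\Lambda^2}-\frac{a_j+1/2}{\Lambda},\qquad\frac{\epsilon jp^2}{\Lambda^2}=-\frac jS\,\partial_q^2 .$$

We check Lemma 3 with $K=K_s$ and $\phi_N=\phi$ a Schwartz function of $q$. For condition (i), it remains to compare $J_y^2$ with $jp^2$. Write $E=J_y-\sqrt j\,p$, so that $J_y^2-jp^2=J_yE+\sqrt j\,Ep$. Equation (4) gives

$$\|E\phi\|=O(\Lambda^{3/2}/\sqrt N),\qquad\sqrt j\,\|Ep\phi\|=O(\Lambda).$$

Consequently,

$$\frac{\epsilon}{\Lambda^2}\,|\langle\psi,(J_y^2-jp^2)\phi\rangle|\le C\sqrt{\Lambda/N}\,\langle\psi,K_N\psi\rangle^{1/2}+C\|\psi\|/\Lambda ,$$

which proves (i). Condition (ii) holds with $B=q^2-\partial_q^2$, because $q^2\le(2n+1)/\Lambda$ and, by Eq. (4), $jp^2\le2J_y^2+2(n+1)^2$.

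The state therefore converges in trace norm to the Gibbs state of $K_s$. The energy bound gives $\langle n^2\rangle=O(\Lambda^2)$ and $\langle p^2\rangle=O(1/\Lambda)$. Lemma 4 applies with ordinary coherent states and yields the law stated for regime (Q).

In every sector $A-a_j^2\ge-(a_j)_+^2\ge-C\Lambda^2$. By Eq. (B1), for large $N$ all levels with $k\ge1$ lie at least $k$ above the ground state. Their total weight is at most $(N+1)\sum_{k\ge1}N^ke^{-\beta k}\to0$. This proves Theorem 3 in regime (Q).

### 3. Classical regime: a single sector

Define

$$\nu_N=\frac1{1+\Lambda^3/L}\to\nu,\qquad X_1=\frac x{\sqrt L},\qquad X_2=\frac p{\sqrt{L\nu_N}},\qquad\alpha_j=\frac{a_j}L .$$

Then $[X_1,X_2]=i\hbar$, where $\hbar^2=L^{-2}+(\Lambda/L)^3\to0$. Also,

$$X_1^2+\nu_NX_2^2=\frac{2n+1}L,\qquad(1-\nu_N)X_2^2=\frac{\epsilon Sp^2}{L^2}.$$

For $j\ge S/2$, Eq. (4) gives $X_1^2+X_2^2\le C[1+(n^2+\epsilon J_y^2)/L^2]$. For $u\ge0$ and $\delta>0$ we also have

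$$u^2-2\alpha u\ge\frac{\delta}{1+\delta}u^2-(1+\delta)\alpha_+^2 .$$

Comparison with a harmonic oscillator yields, for $y\in\{\frac12,1\}$,

$$\operatorname{Tr}_je^{-y(A-a_j^2)/L^2}\le C_\delta\,\hbar^{-1}e^{y(1+\delta)(\alpha_j)_+^2}. \tag{B3}$$

Let $|z\rangle$ be the wave packets with means $z_i$ and variances $\hbar/2$ in the $X_i$. Let $Q(z)=\langle z|\rho|z\rangle/2\pi\hbar$ be the Husimi density of the sector, and let $Z_j=\operatorname{Tr}_je^{-A/L^2}$. Define

$$F_N(z)=\big[\tfrac12(z_1^2+\nu_Nz_2^2)-\alpha_j\big]^2+(1-\nu_N)z_2^2 .$$

**Lemma 5.** Suppose that $\alpha_j\to\alpha$, and let $F=\lim F_N$ and $I=\int e^{-F}dz$. Then $2\pi\hbar Z_j\to I$, $Q\to e^{-F}/I$ in $L^1$, and $\langle n^4\rangle=O(L^4)$.

*Proof.* We use the coherent-state method of Berezin, Lieb and Wehrl [17]. Note that $F_N\ge|z|^2-C$, so $I_N=\int e^{-F_N}dz\to I$. Put

$$\hat F=(n-a_j)^2/L^2+(1-\nu_N)X_2^2 .$$

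Consider any states with $\langle n^3\rangle=O(L^3)$ and $\langle X_2^2\rangle=O(1)$. By Eq. (4) and $L/N\to0$, they satisfy $\langle A\rangle/L^2=\langle\hat F\rangle+o(1)$. In particular, $\langle z|A|z\rangle/L^2\to F(z)$ for each $z$. Jensen's inequality and Fatou's lemma give

$$\liminf\,2\pi\hbar Z_j\ge I. \tag{B4}$$

Together with Eq. (B3), this bounds $\langle e^{A/2L^2}\rangle$ in the Gibbs state. Hence $\langle A^2\rangle=O(L^4)$, $\langle n\rangle=O(L)$ and $\langle X_i^2\rangle=O(1)$.

With $\Xi=n-a_j$, we have

$$\{\Xi^2,J_y^2\}=2\Xi J_y^2\Xi-2(J_x^2-J_y^2).$$

Therefore $\Xi^4\le A^2+2\epsilon J_x^2$. Since $\epsilon\langle J_x^2\rangle\le\epsilon j\langle2n+1\rangle=O(\Lambda^3L)$, we obtain $\langle n^4\rangle=O(L^4)$. It follows that $\langle A\rangle/L^2=\langle\hat F\rangle+o(1)$ in the Gibbs state as well.

Next write $z_i^2-X_i^2=(z_i-X_i)^2+2(z_i-X_i)X_i$. The relation behind Eq. (B2) gives

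$$\|(z_i^2W-WX_i^2)\psi\|\le C\sqrt\hbar\,(\|\psi\|+\|X_i\psi\|).$$

Applying this and Eq. (B2) to the two squares in $\hat F$, we find $\langle\hat F\rangle=\int F_NQ\,dz+o(1)$.

By concavity of $-x\ln x$, the entropy of $\rho$ is at most $-\int Q\ln(2\pi\hbar Q)\,dz$. Since $\ln Z_j$ equals the entropy minus $\langle A\rangle/L^2$,

$$\ln(2\pi\hbar Z_j)\le\ln I_N-\int Q\ln\frac{Q}{e^{-F_N}/I_N}\,dz+o(1).$$

The integral is a nonnegative relative entropy. Comparison with Eq. (B4) shows that it tends to zero and that $2\pi\hbar Z_j\to I$. Pinsker's inequality completes the proof. ∎

These wave packets have $\Delta x,\Delta p\le\sqrt{L\hbar}=o(\sqrt L)$. Lemma 4 therefore applies in each such sequence of sectors, with $(q_1,q_2)=(z_1,\sqrt\nu\,z_2)$.

### 4. Classical regime: the sum over sectors

Let $k$ be binomial with $N$ trials and success probability $\pi_0=(1+e^{2\beta})^{-1}$. Put $\xi=(N\pi_0-k)/L$, so that $\alpha_j=a/L+\xi$. By Eq. (B1), the Gibbs weight of a sector is proportional to its binomial probability times

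$$G_k=\frac{2j+1}{N-k+1}\,e^{\xi/L}\,e^{\alpha_j^2}\,2\pi\hbar Z_j, \tag{B5}$$

with $G_k=0$ for $k>N/2$.

The variance of $\xi$ is $(\lambda/\lambda_c)\,\beta/\sinh2\beta\to\eta/2$. Thus $\xi$ converges to a centered Gaussian of that variance. This follows from the central limit theorem if $\eta>0$, and from Chebyshev's inequality if $\eta=0$. Since $\pi_0\le\frac12$, the Chernoff bound also gives

$$\Pr(\xi\ge x)\le\exp\big(-x^2/2\operatorname{Var}\xi\big),\qquad x\ge0 .$$

For $j\ge S/2$, Eq. (B3) implies $G_k\le C_\delta e^{(1+2\delta)\xi_+^2}$. This bound is uniformly integrable when $(1+2\delta)\eta<1$, which can be arranged because $\eta<1$. For $j<S/2$ we use the unextended sector, where $G_k\le C(N+1)$. These values of $j$ have binomial probability $O(e^{-cN})$.

We may therefore pass to the limit using Lemma 5. The first two factors in Eq. (B5) are asymptotically constant for bounded $\xi$. With $u=(z_1^2+\nu z_2^2)/2$, the limiting weight of $z$ at given $\xi$ is

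$$\exp\big[-u^2+2(s+\xi)u-(1-\nu)z_2^2\big].$$

The Gaussian average over $\xi$ replaces $e^{2\xi u}$ by $e^{\eta u^2}$. Since $u=|\mathbf q|^2/2$ and $(1-\nu)/\nu=b$, the law of $(q_1,q_2)$ is Eq. (13). For $\nu=0$, the variable $z_2$ integrates out and $q_2=0$. This proves Theorem 3 in regime (C).

Finally, adding $n/L$ to $-\beta H_B$ replaces $\alpha_j$ by $\alpha_j+\frac12$ on the right side of Eq. (B3). The resulting sum over sectors is still bounded. The Peierls-Bogoliubov inequality then gives, in the full Gibbs state,

$$\frac{\langle n\rangle}L\le\ln\frac{\operatorname{Tr}e^{-\beta H_B+n/L}}{\operatorname{Tr}e^{-\beta H_B}}=O(1). \tag{B6}$$
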